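\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\re}{\mathbb R}
\newcommand{\dV}{\,d\mathcal V}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\supp}{supp}
\newenvironment{Proof}{\par\smallskip\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\title{Monotonicity formulas without error terms for the\\ Allen-Cahn equation in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
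\noindent We study the parabolic Allen-Cahn equation with an arbitrary nonnegative potential. We show that the positive part of the energy discrepancy is always absorbed by the dissipation term of Huisken's formula. Hence Ilmanen's monotonicity formula holds for every $\e>0$ with no assumption on the discrepancy. It extends to every complete manifold, with an exponential weight of optimal order. We also prove a local monotonicity formula on heat balls, valid for every solution on every Riemannian manifold and free of error terms. This answers a question of Pisante and Punzo.
\end{abstract}

\section{Introduction}

Let $M$ be a connected Riemannian manifold without boundary, of dimension $N\ge2$, and put $n:=N-1$. For $\e>0$ we consider the Allen-Cahn equation
\begin{equation}\label{AC}
\pa_tu^\e=\Delta u^\e-\frac1{\e^2}F'(u^\e)\quad\text{in }M\times(0,T).
\end{equation}
Our only assumption on the potential is
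\[
F\in C^\infty(\re),\qquad F\ge0. \leqno(H_0)
\]
The model case is $F(u)=\frac12(1-u^2)^2$. A \emph{solution} is smooth for $t>0$, with $u^\e$ and $\nabla u^\e$ continuous up to $t=0$. This includes the bounded solutions with $C^1$ initial data. The \emph{energy density} and the \emph{discrepancy} are
\[
E^\e:=\frac\e2|\nabla u^\e|^2+\frac{F(u^\e)}\e,\qquad
\xi^\e:=\frac\e2|\nabla u^\e|^2-\frac{F(u^\e)}\e ,
\]
and $d\mu^\e_t:=E^\e(\cdot,t)\dV$, where $\mathcal V$ is the volume. Given $y\in M$ and $s>0$, we write $d:=d(\cdot,y)$, $B_r:=B_r(y)$, $\tau:=s-t$, and
\begin{equation}\label{Phi}
\Phi:=(4\pi\tau)^{-n/2}e^{-d^2/4\tau},\qquad
h^\e:=\pa_tu^\e+\langle\nabla\log\Phi,\nabla u^\e\rangle .
\end{equation}

Let us recall what is known. In $\re^N$, Ilmanen \cite{Ilm} found the following counterpart of Huisken's formula \cite{Hui}:
\begin{equation}\label{Ilm}
\frac d{dt}\int\Phi\,d\mu^\e_t=-\int\e\,\Phi\,(h^\e)^2dx+\frac1{2\tau}\int\Phi\,\xi^\e dx .
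\end{equation}
He deduced monotonicity for data with $\xi^\e\le0$, a parabolic form of Modica's inequality \cite{Mod} which the flow preserves. Soner \cite{Son} treated general data, and obtained monotonicity in the limit $\e\to0$. Sun \cite{Sun} proved the analogues of both results on closed manifolds with nonnegative sectional curvature and parallel Ricci tensor, following Hamilton \cite{Ham1,Ham2}. For fixed $\e$ he too assumes $\xi^\e\le0$, as does the regularity theory of \cite{NW}. Integral bounds on $\xi^\e_+$ were obtained in \cite{Chen,RS}, and recently with rate $O(\e)$ by Freguglia and Inversi \cite{FI}. Such bounds leave an error term in \eqref{Ilm}.

General manifolds with Ricci curvature bounded below were studied by Pisante and Punzo \cite{PP1,PP2}. For double-well potentials and uniformly bounded solutions, they adapt an argument of \cite{HT} to prove $\limsup_{\e\to0}\xi^\e\le0$ locally uniformly. Adding a local energy bound, they derive the \emph{almost monotonicity formula} \cite[Theorem 5.8]{PP1}
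\begin{equation}\label{PP}
\frac d{dt}\int\phi\,d\mu^\e_t\le\frac{C_3}{\sqrt\tau}\int\phi\,d\mu^\e_t+C_4+\frac{C_5}{\sqrt\tau},
\end{equation}
where $\phi$ is $\Phi$ times a cut-off function, and $C_5$ accounts for the discrepancy. In their introduction they ask for a monotonicity formula on a manifold which has no error term and is local, like Ecker's formula \cite{Eck} for mean curvature flow in Euclidean space.

We now describe our results. The geometry enters through a radius $R>0$ and a number $\kappa$ such that
\[
R\le\inj(y),\qquad |\sec|\le\kappa\le R^{-2}\ \text{ in }B_R . \leqno(H_1)
\]
Every point of every manifold admits such a pair. For the global results we also need the mild growth condition
\[
\int_0^{T'}\!\!\int_Me^{-\alpha d^2}d\mu^\e_t\,dt<\infty\quad\text{for all }\alpha>0,\ T'<T. \leqno(H_2)
\]
It holds if $M$ is closed or if the total energy is bounded, as it is for the solutions of \cite[Proposition 3.1]{PP1}.

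First, on \emph{any} complete manifold, for every $\e>0$ and every solution satisfying $(H_2)$, we prove that
\begin{equation}\label{main}
t\longmapsto e^{C_N(s-t)/R^2}\int_M\Phi\,d\mu^\e_t\quad\text{is nonincreasing},\qquad C_N:=125N^2
\end{equation}
(Theorem \ref{global}). There is no additive error, no bound on $u^\e$ or $\xi^\e$, and no curvature assumption outside $B_R$. The exponent is optimal up to an absolute factor. In $\re^N$ we obtain
\begin{equation}\label{euclid}
\frac d{dt}\int\Phi\,d\mu^\e_t\le-\frac1{2\tau}\int\Phi\,|\xi^\e|\,dx
\end{equation}
in integrated form, whatever the sign of $\xi^\e$. To our knowledge this is new even for the model potential. The exponential weight also disappears in the setting of \cite{Sun}, and for $\tau\le1/(4K)$ on Cartan-Hadamard manifolds with $\Ric\ge-K$ (Theorem \ref{special}).

Second, we answer the question of Pisante and Punzo (Theorem \ref{local}). We define an explicit nonnegative integral $I^\e(r)$ over a heat ball of radius $r$, modelled on Ecker's, and prove that it is nondecreasing in $r$. It dominates the Gaussian density ratios at smaller scales, and is itself bounded by the local energy. Here $u^\e$ is any solution in a parabolic cylinder, and nothing is assumed outside the cylinder. We also recover \eqref{PP} with $C_5=0$ and with a nonsingular coefficient (Corollary \ref{density}).

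The proofs rest on one observation. For a weight $e^\psi$, the discrepancy in \eqref{Ilm} has the coefficient $-\Hess\psi$. Up to the Ricci tensor, this is the Bakry-\'Emery curvature \cite{BE} of the weight. We multiply Bochner's formula for the level sets of $u^\e$ by $\xi^\e_+$, and find that \emph{half of the dissipation already pays for the discrepancy term} (Lemma \ref{key}). Thus we do not need, and do not prove, any pointwise bound on $\xi^\e$. The use of Bochner's formula for the discrepancy goes back to \cite{Mod}, and related level set identities occur in the diffuse approximation of curvature energies \cite{BM}. Far from the pole we use Gaffney's weighted energy estimate \cite{Gaf}. The passage to heat balls follows the ideas of \cite{Eck,EKNT}.

Section \ref{DG} collects the geometric facts, Section \ref{disc} treats the discrepancy, and Section \ref{bounds} contains the main theorems. Their optimality is discussed in Section \ref{opt}.

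\section{Preliminaries from Differential Geometry}\label{DG}

For a smooth function $\psi$ and a vector field $X$ we set
\[
\di_\psi X:=e^{-\psi}\di(e^\psi X)=\di X+\langle\nabla\psi,X\rangle .
\]
Given a unit vector $\nu$, we denote by $\nabla^\top$ the component of the gradient orthogonal to $\nu$. For $\psi=\psi(x,t)$ we put
\begin{equation}\label{bc}
b:=-\Hess\psi(\nu,\nu),\qquad c:=\pa_t\psi+|\nabla\psi|^2+\Delta\psi+b .
\end{equation}
Note that $\Delta\psi+b$ is the trace of $\Hess\psi$ on $\nu^\perp$.

\begin{lemma}\label{kernel}
Assume $(H_1)$. Let $\sigma=\sigma(\tau)$ be smooth and positive, and let $\psi=-\frac n2\log(4\pi\sigma)-\frac{d^2}{4\sigma}$. Then in $B_R$, for every unit vector $\nu$,
\[
\Ric(\nu,\nu)\ge-n\kappa,\qquad b\ge\frac1{4\sigma},\qquad
c\le(\sigma'-1)\Big(\frac n{2\sigma}-\frac{d^2}{4\sigma^2}\Big)+\frac{n\kappa d^2}{4\sigma}.
\]
If $M$ is a Cartan-Hadamard manifold and $\sigma=\tau$, then $b\ge\frac1{2\tau}$ and $c\le0$ in all of $M$.
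\end{lemma}

\begin{Proof}
By Hessian comparison (see, e.g., \cite{Pet}), in $B_R$ we have
\[
\tfrac12\Hess d^2\ge\sqrt\kappa\,d\cot(\sqrt\kappa\,d)\,g\ge\big(1-\tfrac12\kappa d^2\big)g\ge\tfrac12g .
\]
In the Cartan-Hadamard case $\frac12\Hess d^2\ge g$ everywhere. The claims follow, since $|\nabla\psi|^2=\frac{d^2}{4\sigma^2}$ and $\pa_t\psi=\sigma'\big(\frac n{2\sigma}-\frac{d^2}{4\sigma^2}\big)$.
\end{Proof}

Now let $u$ be a smooth function and $p:=|\nabla u|$. In $\{p>0\}$ let $\nu:=\nabla u/p$, let $A$ be the second fundamental form of the level sets, and set
\[
H_\psi:=\di_\psi\nu,\qquad Z_\psi:=\nabla_\nu\nu-H_\psi\,\nu .
\]
Differentiating $\nu=\nabla u/p$ gives
\begin{equation}\label{nu}
\nabla_\nu\nu=\frac{\nabla^\top p}p,\qquad
pH_\psi=\Delta u+\langle\nabla\psi,\nabla u\rangle-\Hess u(\nu,\nu).
\end{equation}
The next lemma is the classical Bochner formula for a unit normal field, with a weight.

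\begin{lemma}\label{bochner}
In $\{p>0\}$ we have $\di_\psi Z_\psi=|A|^2-H_\psi^2+\Ric(\nu,\nu)+b$.
\end{lemma}

\begin{Proof}
Let $H:=\di\nu$. Commuting derivatives,
\[
\di(\nabla_\nu\nu)=\operatorname{tr}\big((\nabla\nu)^2\big)+\pa_\nu H+\Ric(\nu,\nu).
\]
The endomorphism $\nabla\nu$ takes values in $\nu^\perp$ and restricts there to the shape operator, so the trace equals $|A|^2$. Hence $\di Z_0=|A|^2-H^2+\Ric(\nu,\nu)$. Since $Z_\psi=Z_0-(\pa_\nu\psi)\nu$,
\begin{align*}
\di Z_\psi&=\di Z_0+b-\langle\nabla\psi,\nabla_\nu\nu\rangle-H\pa_\nu\psi,\\
\langle\nabla\psi,Z_\psi\rangle&=\langle\nabla\psi,\nabla_\nu\nu\rangle-H\pa_\nu\psi-(\pa_\nu\psi)^2 .
\end{align*}
Add these identities and use $H_\psi=H+\pa_\nu\psi$.
\end{Proof}

\section{Control of discrepancy for arbitrary solutions}\label{disc}

Condition $(H_0)$ is unchanged if $F$ is replaced by $F/\e^2$. Therefore \emph{in all proofs we take $\e=1$} and drop the index. The general statements follow on multiplying by $\e$. Thus
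\[
E=\tfrac12p^2+F(u),\qquad \xi=\tfrac12p^2-F(u),\qquad |\xi|\le E,\qquad p^2=E+\xi .
\]
We write $\xi_\pm:=\max\{\pm\xi,0\}$. On $\{p=0\}$ we let $\nu$ be any measurable unit field; the formulas below do not depend on this choice.

\subsection{A divergence identity}

Let $u$ and $\psi$ be arbitrary smooth functions on an open subset of $M$, and set
\[
h:=\Delta u+\langle\nabla\psi,\nabla u\rangle-F'(u),\qquad U:=\{\xi>0\}.
\]
By $(H_0)$ we have $p>0$ in $U$. In $U$ we define
\begin{equation}\label{XQ}
X_\psi:=\xi Z_\psi,\qquad
Q:=\xi|A|^2+|\nabla^\top p|^2+F(u)H_\psi^2+\tfrac12(pH_\psi-h)^2 .
\end{equation}
Outside $U$ we put $X_\psi:=0$ and $Q:=0$. Note that $Q\ge0$.

\begin{lemma}\label{key}
The field $X_\psi$ is locally Lipschitz, and almost everywhere
\begin{gather}
\di_\psi X_\psi=\big(\Ric(\nu,\nu)+b\big)\xi_++Q-\tfrac12h^2\one_U,\label{divX}\\
|X_\psi|^2\le E\,(2Q+h^2).\label{sizeX}
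\end{gather}
\end{lemma}

\begin{Proof}
By \eqref{nu}, in $U$ we have $X_\psi=\vartheta W$, where
\[
\vartheta:=\frac12-\frac{F(u)}{p^2}\in\Big(0,\frac12\Big],\qquad
W:=\nabla_{\nabla u}\nabla u-\big(\Delta u+\langle\nabla\psi,\nabla u\rangle\big)\nabla u .
\]
The field $W$ is smooth everywhere, and locally $|W|\le Cp$. At a point of $\pa U$ either $p=0$ or $\vartheta\to0$, so $X_\psi$ is continuous. Since $2F(u)<p^2$ in $U$, there $|\nabla\vartheta|\le(|F'(u)|+|\Hess u|)/p$. Hence $\nabla X_\psi$ is bounded on the intersection of $U$ with any compact set. It follows that $X_\psi$ is locally Lipschitz. Its derivative vanishes a.e.\ outside $U$.

In $U$, \eqref{nu} gives $\nabla^\top\xi=p\nabla^\top p$ and
\[
\pa_\nu\xi=p\big(\Hess u(\nu,\nu)-F'(u)\big)=p\,(h-pH_\psi).
\]
So, by Lemma \ref{bochner},
\[
\di_\psi(\xi Z_\psi)=\xi\big(|A|^2+\Ric(\nu,\nu)+b\big)+|\nabla^\top p|^2+(p^2-\xi)H_\psi^2-pH_\psi h .
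\]
Since $p^2-\xi=\frac12p^2+F(u)$, completing the square yields \eqref{divX}. Finally, $\xi^2\le\frac12Ep^2$ in $U$, and therefore
\[
|X_\psi|^2\le\tfrac12E\big(|\nabla^\top p|^2+p^2H_\psi^2\big)
\le E\big(\tfrac12|\nabla^\top p|^2+(pH_\psi-h)^2+h^2\big).
\]
This implies \eqref{sizeX}.
\end{Proof}

\begin{remark}\rm
On a closed manifold, integration of \eqref{divX} gives
\[
\int_M(\Ric-\Hess\psi)(\nu,\nu)\,\xi_+\,e^\psi\dV\le\frac12\int_{\{\xi>0\}}h^2e^\psi\dV
\]
for \emph{every} smooth function $u$. This is an integral version of Modica's inequality.
\end{remark}

\subsection{A balance law for the weighted energy}

Let now $u$ solve \eqref{AC} and let $\psi=\psi(x,t)$ be smooth. Then
\[
h=\pa_tu+\langle\nabla\psi,\nabla u\rangle,
\]
in agreement with \eqref{Phi} when $e^\psi=\Phi$. The Lipschitz bounds of Lemma \ref{key} are locally uniform in $t$.

\begin{proposition}\label{law}
For $\beta\in[1,2]$ set $Y:=h\nabla u-E\nabla\psi+\beta X_\psi$. Then, almost everywhere,
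\begin{equation}\label{balance}
\pa_t(e^\psi E)-\di(e^\psi Y)=-e^\psi D,
\end{equation}
where
\begin{equation}\label{D}
D:=\Big(1-\frac\beta2\one_U\Big)h^2+\beta Q+b\big(\xi_-+(\beta-1)\xi_+\big)+\beta\Ric(\nu,\nu)\xi_+-cE .
\end{equation}
Moreover,
\begin{equation}\label{sizeY}
|Y|\le E|\nabla\psi|+4\sqrt{E(2Q+h^2)} .
\end{equation}
\end{proposition}

\begin{Proof}
We begin with the pointwise form of the computation in \cite{Ilm} and \cite[Lemma 5.2]{PP1}. Since $\di_\psi\nabla u=h+F'(u)$,
\begin{align*}
\di_\psi(h\nabla u)&=\langle\nabla h,\nabla u\rangle+hF'(u)+h^2
=\pa_tE+\langle\nabla E,\nabla\psi\rangle-bp^2+h^2,\\
\di_\psi(E\nabla\psi)&=\langle\nabla E,\nabla\psi\rangle+(\Delta\psi+|\nabla\psi|^2)E .
\end{align*}
Using $p^2=E+\xi$ and \eqref{bc}, we get
\[
\pa_tE+E\,\pa_t\psi-\di_\psi(h\nabla u-E\nabla\psi)=-h^2+b\,\xi+cE .
\]
Subtracting $\beta$ times \eqref{divX} gives \eqref{balance}. The bound \eqref{sizeY} follows from $p^2\le2E$ and \eqref{sizeX}.
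\end{Proof}

\section{Monotonicity formulas and uniform energy bounds}\label{bounds}

\subsection{Global monotonicity formula}

In this subsection $M$ is complete and $\psi:=\log\Phi$. This function is smooth in $B_R$, but only locally Lipschitz in $M$. We apply Proposition \ref{law} near $y$, and the plain energy identity far from $y$. A small fraction of the latter, used also near $y$, absorbs the curvature error.

\begin{lemma}\label{mix}
Let $\e=1$ and assume $(H_0)$, $(H_1)$. There is a vector field $V$, locally Lipschitz in $x$ and equal to $\pa_tu\,\nabla u$ outside $B_R$, such that a.e.\ for $0<t<\min\{s,T\}$
\[
\pa_t(\Phi E)-\di(\Phi V)\le\frac{C_N}{R^2}\,\Phi E-\frac18\Phi\Big(h^2+\frac{|\xi|}\tau\Big).
\]
\end{lemma}

\begin{Proof}
After rescaling the metric, the time and the potential, we may assume $R=\kappa=1$. Almost everywhere $|\nabla\psi|=\frac d{2\tau}$ and $\pa_t\psi=\frac n{2\tau}-|\nabla\psi|^2$.

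Take $Y$ and $D$ from Proposition \ref{law} with $\beta=\frac32$. By Lemma \ref{kernel} with $\sigma=\tau$,
\begin{equation}\label{near}
D\ge\frac14h^2+\frac32Q+\frac{|\xi|}{8\tau}-\Big(\frac{3n}2+n\tau|\nabla\psi|^2\Big)E\quad\text{in }B_1 .
\end{equation}
Next let $z:=\langle\nabla\psi,\nabla u\rangle$. From $\pa_tE=\di(\pa_tu\,\nabla u)-(\pa_tu)^2$ and $\pa_tu=h-z$ we obtain, a.e.\ in $M$,
\[
\pa_t(\Phi E)-\di(\Phi\,\pa_tu\,\nabla u)=-\Phi G,\qquad
G:=h^2-hz+\Big(|\nabla\psi|^2-\frac n{2\tau}\Big)E .
\]
Since $hz\le\frac34h^2+\frac13z^2$, $z^2\le2|\nabla\psi|^2E$ and $|\xi|\le E$,
\begin{equation}\label{far}
G\ge\frac14h^2+\frac{|\xi|}{8\tau}+\Big(\frac13|\nabla\psi|^2-\frac N{2\tau}\Big)E .
\end{equation}

Define
\[
\theta:=\min\{1,6(n+32)\tau\},\qquad \eta:=\min\{1,(3-4d)_+\},\qquad a:=(1-\theta)\eta^2,
\]
and set $V:=\pa_tu\,\nabla u+aJ$, where
\[
J:=Y-\pa_tu\,\nabla u=z\nabla u-E\nabla\psi+\tfrac32X_\psi .
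\]
In $B_1$ we have $\di(\Phi J)=\Phi(D-G)$, and $a$ vanishes outside $B_{3/4}$. Hence
\[
\pa_t(\Phi E)-\di(\Phi V)=-\Phi S,\qquad S:=aD+(1-a)G+\langle\nabla a,J\rangle .
\]
We must show that $S\ge\frac18(h^2+|\xi|/\tau)-C_NE$. If $\theta=1$, then $S=G$ and $\frac N{2\tau}\le3N(n+32)\le C_N$, so \eqref{far} suffices.

Suppose that $\theta<1$. Then $|\nabla a|\le8\sqrt a$. Moreover $\nabla a=0$ unless $d\ge\frac12$, in which case $|\nabla\psi|\le4\tau|\nabla\psi|^2$. The tensor $Eg-du\otimes du$ has eigenvalues $E$ and $-\xi$, so $|z\nabla u-E\nabla\psi|\le E|\nabla\psi|$. By \eqref{sizeX} and Young's inequality,
\[
|\langle\nabla a,J\rangle|\le32\tau|\nabla\psi|^2E+\frac a8(2Q+h^2)+288E .
\]
We combine this with \eqref{near}, \eqref{far} and $(n+32)\tau=\frac\theta6\le\frac{1-a}6$. The result is
\[
S\ge\frac18\Big(h^2+\frac{|\xi|}\tau\Big)-\Big(\frac{3n}2+288\Big)E
+(1-a)\Big(\frac16|\nabla\psi|^2-\frac N{2\tau}\Big)E .
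\]
In $B_{1/2}$ we have $1-a=\theta$, so the last term is at least $-3N(n+32)E$. Outside $B_{1/2}$ it is at least $-6N^2E$, because $\frac1{96\tau^2}-\frac N{2\tau}\ge-6N^2$. Finally,
\[
\tfrac{3n}2+288+\max\{3N(n+32),6N^2\}\le125N^2\quad\text{for }N\ge2 ,
\]
and the proof is complete.
\end{Proof}

From now on $w(t):=e^{C_N(s-t)/R^2}$.

\begin{proposition}\label{cutoff}
Assume $(H_0)$, $(H_1)$. Let $\chi:M\to[0,1]$ be Lipschitz with compact support and $\chi=1$ in $B_R$. For $0<\delta\le\frac18$ and $0\le t_1<t_2<\min\{s,T\}$, every solution of \eqref{AC} satisfies
\begin{multline*}
\Big[w\int_M\chi^2\Phi\,d\mu^\e_t\Big]_{t_1}^{t_2}
+\Big(\frac18-\delta\Big)\int_{t_1}^{t_2}\!w\int_M\chi^2\Phi\Big(\e(h^\e)^2+\frac{|\xi^\e|}\tau\Big)\dV dt\\
\le\int_{t_1}^{t_2}\!w\int_M\Phi\Big(\frac2\delta|\nabla\chi|^2+\frac{2d}\tau|\nabla\chi|\Big)d\mu^\e_t\,dt .
\end{multline*}
\end{proposition}

\begin{Proof}
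Multiply the inequality of Lemma \ref{mix} by $w\chi^2$ and integrate by parts. Where $\nabla\chi\ne0$ we have $V=(h-z)\nabla u$. Hence
\[
2\chi|\nabla\chi||V|\le2\chi|\nabla\chi|\big(|h|\sqrt{2E}+2|\nabla\psi|E\big)
\le\delta\chi^2h^2+\Big(\frac2\delta|\nabla\chi|^2+\frac{2d}\tau|\nabla\chi|\Big)E .
\]
This proves the claim for $t_1>0$. The case $t_1=0$ follows from the continuity of $E$.
\end{Proof}

\begin{theorem}\label{global}
Let $M$ be complete and assume $(H_0)$, $(H_1)$. Let $\e>0$, and let $u^\e$ be a solution of \eqref{AC} satisfying $(H_2)$. Then for $0\le t_1<t_2<\min\{s,T\}$
\begin{multline*}
w(t_2)\int_M\Phi\,d\mu^\e_{t_2}
+\frac18\int_{t_1}^{t_2}\!w\int_M\Phi\Big(\e(h^\e)^2+\frac{|\xi^\e|}{s-t}\Big)\dV dt\\
\le w(t_1)\int_M\Phi\,d\mu^\e_{t_1}.
\end{multline*}
In particular \eqref{main} holds.
\end{theorem}

\begin{Proof}
Apply Proposition \ref{cutoff} with $\chi_k:=\min\{1,(k+1-d)_+\}$, $k\ge R$. On $[t_1,t_2]$ we have $\Phi(1+d/\tau)\le Ce^{-d^2/8s}$. So, by $(H_2)$, the right-hand side tends to $0$ as $k\to\infty$. The other terms converge by monotone convergence. Then let $\delta\to0$.
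\end{Proof}

In two classes of manifolds we obtain sharp constants and need no weight.

\begin{theorem}\label{special}
Assume $(H_0)$, let $u^\e$ be a solution of \eqref{AC} satisfying $(H_2)$, and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $M$ is a Cartan-Hadamard manifold with $\Ric\ge-K$, where $K\ge0$;
\item[(ii)] $M$ is closed, with $\sec\ge0$ and parallel Ricci tensor. In this case put $K:=0$, and replace $\Phi$, also in the definition of $h^\e$, by $\sqrt{4\pi\tau}\,k_\tau(\cdot,y)$, where $k$ is the heat kernel.
\end{itemize}
Then for $\beta\in[1,2]$ and $0\le t_1<t_2<\min\{s,T\}$
\begin{multline*}
\int_M\Phi\,d\mu^\e_{t_2}+\int_{t_1}^{t_2}\!\!\int_M\Phi\Big\{\Big(1-\frac\beta2\one_{\{\xi^\e>0\}}\Big)\e(h^\e)^2
+\frac{\xi^\e_-+(\beta-1)\xi^\e_+}{2\tau}\Big\}\dV dt\\
\le\int_M\Phi\,d\mu^\e_{t_1}+\beta K\int_{t_1}^{t_2}\!\!\int_M\Phi\,\xi^\e_+\dV dt .
\end{multline*}
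In particular, $t\mapsto\int_M\Phi\,d\mu^\e_t$ is nonincreasing on the range $4K(s-t)\le1$, and \eqref{euclid} holds in $\re^N$.
\end{theorem}

\begin{Proof}
Let $m:=\xi_-+(\beta-1)\xi_+$, so that $0\le m\le E$. We claim that $bm-cE\ge m/2\tau$. In case (i) this follows from Lemma \ref{kernel}. In case (ii), Hamilton's matrix Harnack inequality \cite{Ham1} states that $\Hess\log k_\tau\ge-g/2\tau$, that is, $b\le1/2\tau$. The heat equation gives $c=b-1/2\tau$. Hence
\[
bm-cE=\frac m{2\tau}+\Big(\frac1{2\tau}-b\Big)(E-m)\ge\frac m{2\tau}.
\]
In both cases \eqref{D} yields
\[
D\ge D'+\frac m{2\tau}-\beta K\xi_+,\qquad D':=\Big(1-\frac\beta2\one_U\Big)h^2+\beta Q .
\]
In case (ii) it suffices to integrate \eqref{balance}. In case (i) let first $\beta<2$, so that $2Q+h^2\le C_\beta D'$. Multiply \eqref{balance} by $\chi_k^2$, with $\chi_k$ as in the previous proof. By \eqref{sizeY}, for $\delta>0$,
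\[
2\chi_k|\nabla\chi_k||Y|\le\delta\chi_k^2D'+C_{\beta,\delta}|\nabla\chi_k|(1+|\nabla\psi|)E .
\]
Let $k\to\infty$ using $(H_2)$, and then $\delta\to0$. Fatou's lemma gives the case $\beta=2$, from which the last assertions follow.
\end{Proof}

When $K=0$ we may take the supremum over $(y,s)$. This shows that the entropy monotonicity of \cite[Theorem 1.1]{Sun} holds without the hypothesis $\xi^\e\le0$.

\subsection{Local monotonicity formula}

In this subsection $M$ need not be complete. The condition $R\le\inj(y)$ means that $\exp_y$ is defined, and is a diffeomorphism, on the open ball of radius $R$. With $\kappa$ as in $(H_1)$, set
\[
\sigma:=\frac{e^{n\kappa\tau}-1}{n\kappa}\quad(\sigma:=\tau\text{ if }\kappa=0),\qquad
\Lambda:=\frac{N^2-1}2\,\kappa,
\]
\[
\Psi:=(4\pi\sigma)^{-n/2}e^{-d^2/4\sigma},\qquad\psi:=\log\Psi,\qquad\psi_r:=\log(r^n\Psi).
\]
For $0<r\le R/\sqrt n$ the \emph{heat ball} of radius $r$ is
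\[
\mathcal E_r:=\{\psi_r>0\}=\Big\{(x,t):\ t<s,\ \ d^2<2n\sigma\log\frac{r^2}{4\pi\sigma}\Big\},
\]
and $\mathcal E_r(t)$ denotes its slice at time $t$. On $\mathcal E_r$ we have $\tau\le\sigma<r^2/4\pi$ and $d^2<nr^2/(2\pi e)$. Therefore
\begin{equation}\label{incl}
\mathcal E_r\subset B_{R/4}\times(s-R^2/4,s).
\end{equation}
The role of the squared mean curvature is played by
\[
\mathcal W^\e:=\e(\pa_tu^\e)^2+\di\Big(\xi^\e_+\big(\nabla_\nu\nu-(\di\nu)\nu\big)\Big)+\Lambda E^\e .
\]
We define
\begin{equation}\label{I}
I^\e(r):=\frac1{r^n}\iint_{\mathcal E_r}e^{\Lambda\tau}
\Big\{E^\e|\nabla^\top\psi|^2+\xi^\e_-(\pa_\nu\psi)^2+\psi_r\mathcal W^\e\Big\}\dV dt .
\end{equation}
For comparison, Ecker's quantity \cite{Eck} for a mean curvature flow in $\re^N$ is $r^{-n}\iint_{\mathcal E_r}(|\nabla^\top\psi|^2+\psi_r|\vec H|^2)$, the integral being taken over the flow.

\begin{theorem}\label{local}
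Assume $(H_0)$, $(H_1)$. Let $\e>0$, and let $u^\e$ be any smooth solution of the Allen-Cahn equation in $B_R\times(s-R^2,s]$. Then $\mathcal W^\e\ge\frac\e2(\pa_tu^\e)^2$ a.e., so that each term in \eqref{I} is nonnegative, and $I^\e(r)$ is finite. For $0<r_1<r_2\le R/\sqrt n$,
\begin{equation}\label{mono}
I^\e(r_2)-I^\e(r_1)=\int_{r_1}^{r_2}\frac n{r^{n+1}}\iint_{\mathcal E_r}e^{\Lambda\tau}\,\mathcal D^\e\dV dt\,dr,
\end{equation}
where $\mathcal D^\e$ does not depend on $r$ and satisfies
\begin{equation}\label{Dpos}
\mathcal D^\e\ge\frac\e2\big(\pa_tu^\e+\langle\nabla\psi,\nabla u^\e\rangle\big)^2+\frac{\xi^\e_-}{4\sigma}\ge0 .
\end{equation}
Thus $I^\e$ is nondecreasing. Moreover, for $0<r\le R/\sqrt n$ and $t<s$,
\begin{equation}\label{sandwich}
\int_{\mathcal E_r(t)}\Big(\Psi-\frac{1+\psi_r}{r^n}\Big)d\mu^\e_t
\le I^\e(r)\le\frac{C(N)}{R^{N+1}}\int_{s-R^2}^s\mu^\e_{t'}(B_R)\,dt' .
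\end{equation}
\end{theorem}

\begin{Proof}
We may assume $\e=R=1$. Put $\omega:=e^{\Lambda\tau}$.

\smallskip
\emph{Step 1: two balance laws.} Take $Y$ and $D$ from Proposition \ref{law} with $\beta=1$, and define $\mathcal D:=D+\Lambda E$. Since $\sigma'=1+n\kappa\sigma$, Lemma \ref{kernel} gives $c\le n^2\kappa/2$. Also $\Ric(\nu,\nu)\xi_+\ge-n\kappa E$ and $\Lambda=n\kappa+n^2\kappa/2$. Hence
\begin{equation}\label{law1}
\pa_t(\omega\Psi E)-\di(\omega\Psi Y)=-\omega\Psi\mathcal D,\qquad
\mathcal D\ge\tfrac12h^2+Q+\frac{\xi_-}{4\sigma},
\end{equation}
which contains \eqref{Dpos}. Next let $X_0$ be the field \eqref{XQ} for the zero weight, and let $Y_0:=\pa_tu\,\nabla u+X_0$. Then $\mathcal W=(\pa_tu)^2+\di X_0+\Lambda E$. The energy identity and \eqref{divX} give
\begin{equation}\label{law0}
\pa_t(\omega E)-\di(\omega Y_0)=-\omega\mathcal W,\qquad\mathcal W\ge\tfrac12(\pa_tu)^2 .
\end{equation}
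Since $X_\psi=X_0-\xi_+(\pa_\nu\psi)\nu$ and $E-p^2+\xi_+=\xi_-$, the two fluxes satisfy
\begin{equation}\label{flux}
\langle Y_0-Y,\nabla\psi\rangle=E|\nabla^\top\psi|^2+\xi_-(\pa_\nu\psi)^2 .
\end{equation}

\emph{Step 2: the total dissipation is finite.} Let $0\le\chi(x,t)\le1$ be a Lipschitz function which equals $1$ on $B_{1/2}\times[s-\frac14,s]$, vanishes outside $B_{3/4}\times[s-\frac12,s]$, and satisfies $|\nabla\chi|+|\pa_t\chi|\le8$. By \eqref{law1},
\[
\frac d{dt}\int\chi^2\omega\Psi E\dV+\int\chi^2\omega\Psi\mathcal D\dV
=2\int\chi\,\omega\Psi\big(E\,\pa_t\chi-\langle\nabla\chi,Y\rangle\big)\dV .
\]
By \eqref{sizeY} and \eqref{law1}, $|Y|\le E|\nabla\psi|+4\sqrt{2E\mathcal D}$. Where $\chi$ is not locally constant, either $d\ge\frac12$ or $\sigma\ge\frac14$, so there $\omega\Psi(1+|\nabla\psi|)\le C(N)$. Young's inequality and \eqref{incl} now give
\begin{equation}\label{finite}
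\iint_{\mathcal E_r}\omega\Psi\mathcal D\dV dt\le C(N)\int_{s-1/2}^s\mu_t(B_{3/4})\,dt<\infty .
\end{equation}

\emph{Step 3: integration over the heat ball.} Let $\lambda:=r^{-n}$. Multiply \eqref{law1} by $(1-\lambda/\Psi)_+$ and \eqref{law0} by $\lambda(\psi_r)_+$. For $t<s$ these functions are locally Lipschitz and compactly supported in $B_1$. For a.e.\ $t$ we obtain
\begin{align*}
\frac d{dt}\int(\Psi-\lambda)_+\omega E\dV
&=\int_{\mathcal E_r(t)}\omega\Big\{\lambda\big(E\,\pa_t\psi-\langle Y,\nabla\psi\rangle\big)-(\Psi-\lambda)\mathcal D\Big\}\dV,\\
\frac d{dt}\int\lambda(\psi_r)_+\omega E\dV
&=\int_{\mathcal E_r(t)}\lambda\omega\Big\{E\,\pa_t\psi-\langle Y_0,\nabla\psi\rangle-\psi_r\mathcal W\Big\}\dV .
\end{align*}
Set $\Gamma:=(\Psi-\lambda)_+-\lambda(\psi_r)_+$, and note that $0\le\Gamma\le\Psi$. Subtract the two identities, use \eqref{flux}, and integrate from time $s-\frac14$, when $\Gamma=0$. For every $t_0<s$ this gives
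\begin{multline}\label{slice}
\int_{\mathcal E_r(t_0)}\Gamma\omega\,d\mu_{t_0}+\iint_{\mathcal E_r\cap\{t<t_0\}}(\Psi-\lambda)\,\omega\mathcal D\dV dt\\
=\lambda\iint_{\mathcal E_r\cap\{t<t_0\}}\omega\Big\{E|\nabla^\top\psi|^2+\xi_-(\pa_\nu\psi)^2+\psi_r\mathcal W\Big\}\dV dt .
\end{multline}
All the integrands are nonnegative and $\omega\ge1$, so the first inequality in \eqref{sandwich} follows.

As $t_0\to s$, the first term in \eqref{slice} tends to $0$. Indeed, $E$ is bounded on $\mathcal E_r$ and $\int_{B_{1/4}}\Psi\dV\le C\sqrt\sigma$. By monotone convergence,
\[
I(r)=\iint_{\mathcal E_r}(\Psi-r^{-n})\,\omega\mathcal D\dV dt .
\]
With \eqref{finite}, this proves that $I(r)$ is finite and gives the second inequality in \eqref{sandwich}. Finally,
\[
(\Psi-r^{-n})_+=\int_0^r\frac n{\rho^{n+1}}\one_{\mathcal E_\rho}\,d\rho,
\]
so \eqref{mono} follows from Tonelli's theorem.
\end{Proof}

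\begin{remark}\rm
If $\kappa=0$ and $\xi^\e\le0$, then $\mathcal W^\e=\e(\pa_tu^\e)^2$ and $\mathcal D^\e=\e(h^\e)^2+|\xi^\e|/2\tau$. In this case \eqref{mono} is the exact heat ball version of \eqref{Ilm}. For general solutions, the divergence term in $\mathcal W^\e$ is what makes the formula hold.
\end{remark}

\subsection{Density bounds}

We return to the setting of \cite{PP1}.

\begin{corollary}\label{density}
Let $M$ be complete, assume $(H_0)$, $(H_1)$, and let $u^\e$ be any solution of \eqref{AC}.
\begin{itemize}
\item[(i)] Let $\zeta\in C^2_c(M;[0,1])$ with $\zeta=1$ in $B_R$, and let $\phi:=\zeta\Phi$. Then, for $0<t<\min\{s,T\}$,
\[
\frac d{dt}\int_M\phi\,d\mu^\e_t\le\frac{C_N}{R^2}\int_M\phi\,d\mu^\e_t+C\,\mu^\e_t(\supp\zeta),
\]
where $C$ depends only on $N$, $R$ and $\max|\Hess\zeta|$.
\item[(ii)] For $0<\rho\le R$ and $0<t<T$,
\[
\frac{\mu^\e_t(B_\rho)}{\rho^n}\le C(N)\Big(\sup_{0<r\le2R}\frac{\mu^\e_0(B_r)}{r^n}
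+\sup_{0\le t'\le t}\frac{\mu^\e_{t'}(B_{2R})}{R^n}\Big).
\]
\end{itemize}
\end{corollary}

\begin{Proof}
(i) The function $\chi:=\sqrt\zeta$ is Lipschitz, because $|\nabla\zeta|^2\le2\zeta\max|\Hess\zeta|$ (see \cite[Lemma 5.1]{PP1}). On $\{d\ge R\}$ the function $\Phi(1+d/\tau)$ is bounded by a constant depending on $N$ and $R$. Apply Proposition \ref{cutoff} with $\delta=\frac18$, divide by $t_2-t_1$, and let $t_2\to t_1$.

(ii) Apply Proposition \ref{cutoff} with $\delta=\frac18$ and
\[
\chi:=\min\{1,(2-d/R)_+\},\quad s:=t+\rho^2,\quad t_1:=(t-R^2)_+,\quad t_2:=t .
\]
Then $1\le w\le C(N)$, and $\Phi\ge\rho^{-n}/C(N)$ on $B_\rho$ at time $t$. The right-hand side in Proposition \ref{cutoff} is at most $C(N)$ times the second supremum. The same is true of $\int\chi^2\Phi\,d\mu_{t_1}$ if $t_1>0$, since then $s-t_1\ge R^2$. If $t_1=0$, the layer cake formula bounds this integral by $C(N)$ times the first supremum.
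\end{Proof}

The radius $R$ can be chosen uniformly for $y$ in a compact set. So, under a local energy bound, (i) implies \eqref{PP} with $C_5=0$, and (ii) gives uniform density bounds at small scales. No bound on $\|u^\e\|_\infty$ is used.

\section{Optimality}\label{opt}

\begin{remark}[The hypotheses]\rm
The sign condition in $(H_0)$ is necessary for Theorem \ref{special}. Suppose that $F(u_0)<0$ for some $u_0\in\re$, and take the spatially constant solution in $\re^N$ starting from $u_0$, with $\e=1$. Then $\int\Phi\,d\mu_t=\sqrt{4\pi\tau}\,F(u(t))$. Its derivative at $t=0$ is
\[
-\sqrt{4\pi s}\,\Big(\frac{F(u_0)}{2s}+F'(u_0)^2\Big),
\]
which is positive for small $s$. Condition $(H_2)$ cannot be dropped either, as is shown by $F=0$ and Tychonoff's solution with zero initial data.
\end{remark}

\begin{remark}[The constants in $\re^N$]\rm
Theorem \ref{special} is an equality when $\xi^\e\le0$, by \eqref{Ilm}. It is also an equality, for every $\beta$, when $F=0$ and $u=x_1$, in which case $\xi>0$ everywhere. Indeed, with $\e=1$ and $y=0$,
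\[
\int\Phi\,d\mu_t=\int\Phi\,\xi\,dx=\sqrt{\pi\tau},\qquad\int\Phi\,h^2dx=\sqrt{\pi/\tau}.
\]
\end{remark}

\begin{remark}[The exponential weight]\rm
Any constant $C_N$ for which \eqref{main} holds satisfies $C_N\ge(N-1)(N-2)/3$. To see this, take the unit sphere $\mathbb S^N$, $R=1$, the model potential, and a pole $y$ on the equator $\Sigma=\{x_{N+1}=0\}$. Let $u^\e(\cdot,0)=q(\varrho)$, where $q=\tanh$ and $\varrho=x_{N+1}/\e$. At $t=0$,
\[
\pa_tu^\e=-N\varrho\,q'(\varrho)-\varrho^2q''(\varrho)
\]
is bounded uniformly in $\e$, and so is $\int|\nabla u^\e|\dV$. The energy identity therefore gives
\[
\frac d{dt}\int\Phi\,d\mu^\e_t\Big|_{t=0}=\int\pa_t\Phi\,d\mu^\e_0+O(\e).
\]
As $\e\to0$, $\mu^\e_0$ converges to $\frac43$ times the area measure of $\Sigma$. Hence \eqref{main} forces $C_N\ge-\gamma'(s)/\gamma(s)$, where
\[
\gamma(\tau):=\int_\Sigma\Phi\,d\mathcal H^n
=\int_{\{v\in\re^n:\,|v|<\pi/\sqrt\tau\}}\frac{e^{-|v|^2/4}}{(4\pi)^{n/2}}
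\Big(\frac{\sin\sqrt\tau|v|}{\sqrt\tau|v|}\Big)^{n-1}dv .
\]
As $s\to0$ we have $\gamma(s)\to1$ and $\gamma'(s)\to-n(n-1)/3$, which proves the claim. So, for $N\ge3$, the exponent $C_N\tau/R^2$ has the right order in $\tau$, $R$ and $N$.
\end{remark}

\begin{remark}[Localization]\rm
The term $C_4$ in \eqref{PP} cannot be removed by a better choice of a compactly supported kernel. Let $M$ be closed and let $F$ be the model potential. Let $\phi\ge0$ be continuous, with $\phi(\cdot,0)=0$ in a nonempty open set $\Omega$ and $\phi(\cdot,t_0)\not\equiv0$ for some $t_0>0$. Choose smooth data $\frac12\le u_0\le1$ such that $1-u_0$ is nonzero and supported in $\Omega$. By the strong maximum principle, $0<u^\e<1$ for $t>0$. Hence
\[
\int\phi\,d\mu^\e_0=0<\int\phi\,d\mu^\e_{t_0}.
\]
Thus a kernel which is monotone along all solutions must have full support at the initial time, as in Theorem \ref{global}. This is why the local formula of Theorem \ref{local} integrates over space and time.
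\end{remark}

\end{document}
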